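# Mismatch is noise: sharp bounds for the generalized Lasso with arbitrary responses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genzel and Kutyniok bound the stochastic error of the generalized Lasso by the sub-Gaussian norm of the model mismatch times a Gaussian width. Mendelson's multiplier inequality allows an $L^p$ norm instead, for $p>2$. We reach the endpoint $p=2$, with an optimal additive correction that does not depend on the dimension. For Gaussian designs we prove more: after a rotation of the sample, every response is a linear model with independent Gaussian noise, up to a small dimension-free perturbation. This gives the error bound with sharp constants, without any single-index or multi-index assumption.

## 1. Setting and previous results

Let $s\in\mathbb R^d$ be centered and isotropic, with $\|s\|_{\psi_2}\le\kappa$ and $\kappa\ge1$. Let $y\in L^2$ depend on $s$ in an arbitrary way. From $n$ independent copies, form the matrix $S$ with rows $s_i$ and the vector $\mathbf y=(y_i)$. Other bold letters denote vectors in $\mathbb R^n$ in the same way. For a convex set $L\subset\mathbb R^d$, the generalized Lasso is
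$$\hat z\in\operatorname*{argmin}_{z\in L}|\mathbf y-Sz|,$$
where $|\cdot|$ is the Euclidean norm. The mixing matrix of the source paper is covered by taking $L=A^\top K$ and $\hat z=A^\top\hat\beta$.

Fix a target $z^\natural\in L$ and put
$$H=L-z^\natural,\quad \xi=y-\langle s,z^\natural\rangle,\quad b=\mathbb E\xi s,\quad \rho=|b|,\quad \sigma=\|\xi\|_2,\quad \sigma_\psi=\|\xi\|_{\psi_2}.$$
Write $w(T)=\mathbb E\sup_{v\in T}\langle g,v\rangle$ for the Gaussian width. For $t\ge0$ let
$$T_t=\{h/|h|:h\in H\setminus\{0\},\ |h|\ge t\},\qquad w_t=w(T_t),\qquad \rho_t=\sup_{v\in T_t}\langle b,v\rangle\le\rho .$$
Thus $w_t$ is the local width and $w_0$ is the conic width. We exclude the degenerate cases $\sigma=0$ and $T_t=\emptyset$. Constants $C,c$ are absolute unless a dependence is indicated.

**The source theorem** (Genzel–Kutyniok, Theorem 6.3, which yields their Theorems 2.5 and 2.8). If $\sigma_\psi<\infty$ and $n\ge C\kappa^4w_t^2$, then with probability at least $1-2e^{-cu^2}-3e^{-cn/\kappa^4}$,
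$$|\hat z-z^\natural|\le\max\Big\{t,\ C\rho+C\kappa\sigma_\psi\frac{w_t+u}{\sqrt n}\Big\}.\tag{1}$$

**The best general bound known to me** combines three improvements.

- Mendelson (*Upper bounds on product and multiplier empirical processes*, 2016) handles $\xi\in L^p$ for $p>2$.
- Jeong, Li, Plan and Yılmaz (*Sub-Gaussian matrices on sets*, 2022) prove that for $T\subset\mathbb S^{d-1}$ and $u\ge1$, with probability at least $1-3e^{-u^2}$,
$$\sup_{v\in T}\big||Sv|-\sqrt n\big|\le C\kappa\sqrt{\log(2\kappa)}\,(w(T)+u).\tag{2}$$
- Genzel and Kipp (*Generic error bounds for the generalized Lasso with sub-exponential data*, 2022) replace $\rho$ by $\rho_t$. They also treat sub-exponential designs, using other complexity parameters.

At a fixed confidence level, these give the stochastic error term
$$C_p\,\kappa\,\|\xi\|_p\,(w_t+1)/\sqrt n,\qquad p>2.\tag{3}$$

**Sharp constants** for Gaussian designs are known in the following cases:

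- linear models with independent noise (Stojnic 2013; Oymak–Thrampoulidis–Hassibi 2013; Han 2023);
- single-index models (Thrampoulidis–Abbasi–Hassibi 2015, sharpening Plan–Vershynin);
- responses depending on few projections of $s$ (Zhou–Koehler–Sur–Sutherland–Srebro 2022).

For general responses I know such results only for ridge-type estimators, through random matrix theory. These attributions, and the novelty claims below, rest on my recollection of the literature.

## 2. New results

### Sub-Gaussian designs: the variance suffices

Let $\ell(x)=\log(e+x^2/\sigma^2)$, and define
$$\hat\sigma^2=\frac1n\sum_i\xi_i^2,\qquad \hat\tau^2=\frac1n\sum_i\xi_i^2\ell(\xi_i),\qquad \tau_n^2=\mathbb E\big[\xi^2\min\{\ell(\xi),\log(e+n)\}\big].$$

**Theorem 1.** Let $t\ge0$, $u\ge1$, $0<\varepsilon\le\frac12$, and $n\ge C\varepsilon^{-2}\kappa^2\log(2\kappa)(w_t+u)^2$. With probability at least $1-Ce^{-u^2}$, every minimizer satisfies
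$$|\hat z-z^\natural|\le\max\Big\{t,\frac{\rho_t+\Gamma}{1-\varepsilon}\Big\},\qquad 
\Gamma=C\kappa\,\frac{(\sigma+\hat\sigma)w_t+(\tau_n+\hat\tau)u}{\sqrt n}.$$
If $\sigma_\psi<\infty$, the same holds with $\sigma_\psi$ in place of $\tau_n+\hat\tau$.

These quantities are easy to bound. Clearly $\sigma\le\tau_n\le\sigma\sqrt{\log(e+n)}$. For $p>2$ we have $\ell(x)\le C_p\log(e+|x/\sigma|^{p-2})$, so Jensen's inequality under $\sigma^{-2}\xi^2\,d\mathbb P$ gives
$$\tau_n^2\le\mathbb E\hat\tau^2\le C_p\sigma^2\log(e\|\xi\|_p/\sigma)\le C_p\|\xi\|_p^2.\tag{4}$$
If $\hat\sigma^2\le\sigma^2/\delta$, then $\ell(\xi_i)\le\log(e/\delta)\min\{\ell(\xi_i),\log(e+n)\}$ for all $i$. Two applications of Markov's inequality therefore give, with probability at least $1-2\delta$,
$$\hat\sigma\le\sigma/\sqrt\delta,\qquad\hat\tau\le\tau_n\sqrt{\log(e/\delta)/\delta}.\tag{5}$$

At fixed confidence, Theorem 1 thus replaces (3) by
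$$\boxed{\ \Gamma\le C\kappa\,\frac{\sigma w_t+\tau_n}{\sqrt n}\le C\kappa\|\xi\|_2\,\frac{w_t+\sqrt{\log(e+n)}}{\sqrt n}.\ }$$
Neither $\kappa$ nor $\sqrt{\log n}$ can be removed (Section 7). By (4), the first bound implies (3). Theorem 1 also implies (1) up to absolute constants, because $\hat\sigma\le C\sigma_\psi$ with probability at least $1-e^{-n}$.

The gain is unbounded even for bounded mismatch. If $|\xi|$ is the indicator of an event of probability $\pi$, the coefficient of $\kappa w_t/\sqrt n$ is of order $\log^{-1/2}(e/\pi)$ in (1), $C_p\pi^{1/p}$ in (3), and $\sqrt\pi$ here.

The new part of Theorem 1 is $\Gamma$. The sample-size condition and $\rho_t$ come from the works cited above.

### Gaussian designs: equivalence with a linear model

Now let $s\sim N(0,I_d)$, and put
$$\mu=\mathbb Eys,\qquad\zeta=y-\langle s,\mu\rangle,\qquad\sigma_0=\|\zeta\|_2 .$$
Then $\mathbb E\zeta s=0$, $b=\mu-z^\natural$ and $\sigma^2=\sigma_0^2+\rho^2$.

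**Theorem 2.** Suppose $\sigma_0>0$ and let $\bar\zeta=\zeta/\sigma_0$. On an extension of the probability space there are a random orthogonal matrix $O$ and a vector $\mathbf g\sim N(0,I_n)$ such that $\tilde S=OS$ is a standard Gaussian matrix independent of $\mathbf g$, and
$$O\mathbf y=\tilde S\mu+\sigma_0(\mathbf g+\mathbf e).$$
In every dimension $d$, the perturbation satisfies

(a) $\mathbb E|\mathbf e|\le C\|\bar\zeta\|_8^3\log(en)$;

(b) $\mathbb E|\mathbf e|\le CR^3\log(en)+4\sqrt n\,\|\bar\zeta 1_{|\bar\zeta|>R}\|_2$ for every $R\ge1$.

For comparison, $|\mathbf g|\approx\sqrt n$. The rotation does not change $|\mathbf y-Sz|$, so one coupling serves all constraint sets and penalties at once, convex or not. For convex $L$, projections are nonexpansive. Hence $|\tilde S(\hat z-\hat z_{\rm lin})|\le\sigma_0|\mathbf e|$, where $\hat z_{\rm lin}$ is the Lasso for the linear data $(\tilde S,\tilde S\mu+\sigma_0\mathbf g)$.

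**Theorem 3 (sharp mismatch principle).** Consider any sequence of Gaussian-design problems with $L$ closed and convex. The dimension, response, set, target and $t\ge0$ may all vary with $n$. Put $w=w_t$. Assume that $w\to\infty$, that $\limsup w^2/n<1$, and that $\|\zeta\|_p\le M\sigma_0$ for fixed $p>2$ and $M$. Let
$$\boxed{\ r_\star=\frac{\sigma_0\,w}{\sqrt{n-w^2}}+\frac{\rho}{1-w/\sqrt n}.\ }$$
For each $\varepsilon\in(0,1)$, with probability tending to one, every minimizer satisfies
$$|\hat z-z^\natural|\le(1+\varepsilon)\max\{t,r_\star\}.$$
If $H$ is a cone and $t=\rho=0$, then also $|\hat z-z^\natural|\ge(1-\varepsilon)r_\star$ with probability tending to one.

So the first coefficient is exact for every response. The second is also optimal (Section 7).

I do not treat designs with tails heavier than sub-Gaussian, and I do not know whether the logarithm in Theorem 2(a) is necessary.

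## 3. Two coupling lemmas

The first lemma is due to van Handel (*On the subgaussian comparison theorem*), building on a tensorization idea of J. Liu. I include a proof from classical results.

**Lemma 4.** There is a coupling of $s$ with $g\sim N(0,I_d)$ such that $s=C_0\kappa\,\mathbb E[g\mid s]$, where $C_0$ is absolute.

*Proof.* Talagrand's comparison theorem states that $\mathbb E\sup_{v\in T}\langle X,v\rangle\le C\|X\|_{\psi_2}w(T)$ for every centered random vector $X$. We apply it to $X=(s_1,\dots,s_N)$, whose $\psi_2$ norm is at most $C\kappa$.

Let $f(x)=\max_{k\le m}(\langle a_k,x\rangle+c_k)$, let $k(x)$ be the first maximizing index, and put $\bar c=\mathbb Ec_{k(s)}$. For $\delta>0$ define
$$M_N(x_1,\dots,x_N)=\max\Big\{\frac1N\sum_i\langle a_{k_i},x_i\rangle:\ \frac1N\sum_ic_{k_i}\ge\bar c-\delta\Big\}.$$
The comparison theorem gives
$$\mathbb EM_N(s_1,\dots,s_N)\le\mathbb EM_N(C_0\kappa g_1,\dots,C_0\kappa g_N)\le\mathbb Ef(C_0\kappa g)-\bar c+\delta.$$
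By the law of large numbers, the choice $k_i=k(s_i)$ is feasible with probability tending to one. Both its value and $M_N$ are bounded in $L^2$. So the left side has lower limit at least $\mathbb Ef(s)-\bar c$.

Hence $\mathbb Ef(s)\le\mathbb Ef(C_0\kappa g)$. By monotone approximation this holds for all convex $f$. By Strassen's theorem, this ordering is equivalent to the existence of the stated coupling. ∎

The next lemma uses Föllmer's drift, or equivalently the Jeulin–Yor enlargement of a filtration by a partition.

**Lemma 5.** Let $g\sim N(0,I_d)$, and let $J$ be any countably valued random variable. On an extension of the space, $g=G+\Delta$, where $G\sim N(0,I_d)$ is independent of $J$ and
$$\mathbb E\big[e^{|\Delta|^2/8}1_{J=j}\big]\le1\quad\text{for every }j.$$

*Proof.* Let $B_t$ be $tg$ plus an independent Brownian bridge. Then $B$ is a Brownian motion with $B_1=g$. Let $\mathcal F_t$ be its filtration, and put
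$$\mathcal G_t=\mathcal F_t\vee\sigma(J),\qquad v_t=\frac{\mathbb E[B_1-B_t\mid\mathcal G_t]}{1-t}.$$
For $r\le t$, the bridge identity reads $\mathbb E[B_1-B_t\mid\mathcal F_r,g,J]=\frac{1-t}{1-r}(B_1-B_r)$. It implies $\mathbb E[v_t\mid\mathcal G_r]=v_r$ and $\mathbb E[B_t-B_r\mid\mathcal G_r]=(t-r)v_r$.

Thus $W_t=B_t-\int_0^tv_r\,dr$ is a continuous $\mathcal G_t$-martingale with quadratic variation $tI_d$. By Lévy's theorem it is a Brownian motion independent of $J$. Set $G=W_1$ and $\Delta=\int_0^1v_t\,dt$.

For a standard Gaussian vector $N$ and an event $A$, Jensen's inequality gives $e^{\langle\lambda,\mathbb E[N|A]\rangle}\le e^{|\lambda|^2/2}/\mathbb P(A)$. Take $\lambda=\mathbb E[N|A]$, and apply this conditionally on $\mathcal F_t$. On $\{J=j\}$ we obtain
$$e^{(1-t)|v_t|^2/2}\le1/q_t,\qquad q_t=\mathbb P(J=j\mid\mathcal F_t).$$
Jensen's inequality for the probability measure $\nu(dt)=dt/(2\sqrt{1-t})$ now gives $e^{|\Delta|^2/8}\le\int q_t^{-1}\nu(dt)$ on $\{J=j\}$. Finally, $\mathbb E[1_{J=j}/q_t]\le1$. ∎

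## 4. Proof of Theorem 1

**Proposition 6.** Let $T$ be a nonempty subset of the unit ball, let $Z=\sum_i(\xi_is_i-b)$, and let $u\ge1$. With probability at least $1-Ce^{-u^2}$,
$$\sup_{v\in T}\langle Z,v\rangle\le C\kappa\sqrt n\,\big[(\sigma+\hat\sigma)w(T)+(\tau_n+\hat\tau)u\big].$$
If $\sigma_\psi<\infty$ and $u^2\le n$, one may replace $\tau_n+\hat\tau$ by $\sigma_\psi$.

*Proof.* Adding $0$ to $T$ increases its width by at most $1$, which the second term absorbs. So assume $0\in T$. Then $N_T(x)=\sup_{v\in T}\langle x,v\rangle$ is sublinear, and $0\le N_T(x)\le|x|$.

Fix an even integer $q\in[u^2,u^2+2]$ and independent random signs $\epsilon_i$. Expanding the power and then using Khintchine's inequality, we have for fixed vectors $x_i$
$$\mathbb E\Big|\sum\epsilon_ix_i\Big|^q\le\mathbb E\Big(\sum\epsilon_i|x_i|\Big)^q\le\Big(q\sum|x_i|^2\Big)^{q/2}.\tag{6}$$
We also use Young's inequality in the form
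$$xx'\le x\log(e+x)+e^{x'}\qquad(x,x'\ge0).\tag{7}$$

**Step 1: decoupling.** Let $J=\min\{j\in\mathbb Z_{\ge0}:|\xi|\le2^j\sigma\}$ and $\eta=2^J\sigma$. Then
$$\max(\sigma,|\xi|)\le\eta\le\max(\sigma,2|\xi|),\qquad\mathbb P(J=j)\le4^{1-j}.$$
Take $g$ from Lemma 4, conditionally independent of $\xi$ given $s$. Write $g=G+\Delta$ by Lemma 5. By Cauchy–Schwarz,
$$\mathbb Ee^{|\Delta|^2/16}\le\sum_j\sqrt{\mathbb P(J=j)}\le4.\tag{8}$$

Take independent copies of this construction, and set
$$X=N_T\Big(\sum\epsilon_i\xi_is_i\Big),\qquad X_1=N_T\Big(\sum\epsilon_i\eta_iG_i\Big),\qquad X_2=\Big|\sum\epsilon_i\eta_i\Delta_i\Big|.$$
Condition on the data $(s_i,\xi_i)_{i\le n}$. Replacing $\xi_i$ by $\eta_i$ can only increase $\mathbb E_\epsilon X^q$, because a convex function on a box is maximal at a vertex. Jensen's inequality then replaces $s_i$ by $C_0\kappa g_i$. So for every positive function $R$ of the data,
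$$\|X/R\|_q\le C_0\kappa\big(\|X_1/R\|_q+\|X_2/R\|_q\big).\tag{9}$$
The family $(G_i)$ is independent of $(\epsilon_i,\eta_i)$. Gaussian concentration therefore gives
$$\big\|X_1/|\boldsymbol\eta|\big\|_q\le w(T)+C\sqrt q,\qquad\text{and we have }|\boldsymbol\eta|\le2\sqrt n(\sigma+\hat\sigma).\tag{10}$$

**Step 2: the remainder.** Define $a\ge0$ by $e^{a^2/16}=\max(1,n/q)$. Let $\Delta_i'$ be the projection of $\Delta_i$ onto the ball of radius $a$, and put
$$U=\sum_i|\Delta_i-\Delta_i'|^2,\qquad V=\frac1n\sum_ie^{|\Delta_i'|^2/16}.$$
Since $(x-a)^2\le x^2-a^2$ for $x\ge a$, (8) gives $\mathbb Ee^{U/16}\le(1+4q/n)^n\le e^{4q}$. Hence $\|U\|_q\le Cq$.

If $q\le n$, each summand of $qV$ lies in $[0,1]$ and has mean at most $4q/n$. Thus $\mathbb Ee^{qV}\le e^{8q}$, and $\|V\|_q\le C$. If $q>n$, then $V=1$.

Let $B^2=\sum_i\eta_i^2\ell(\eta_i)$, so that $n\sigma^2\le B^2\le Cn(\sigma+\hat\tau)^2$. By (7),
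$$\sum_i\eta_i^2|\Delta_i'|^2\le16(B^2+n\sigma^2V)\le16B^2(1+V).$$
By Cauchy–Schwarz, $X_2\le|\sum\epsilon_i\eta_i\Delta'_i|+B\sqrt U$. Applying (6) conditionally, we obtain $\|X_2/B\|_q\le C\sqrt q$. Together with (9), (10) and Markov's inequality, this proves
$$\mathbb P(X>C_1\kappa R)\le e^{-u^2},\qquad R=\sqrt n\big[(\sigma+\hat\sigma)w(T)+(\sigma+\hat\tau)u\big].\tag{11}$$

In the sub-Gaussian case, (8) gives $\|\eta|\Delta|\|_{\psi_1}\le C\sigma_\psi$. The first inequality in (6) and Bernstein's inequality give $\|X_2\|_q\le C\sigma_\psi(\sqrt{nq}+q)$. So for $u^2\le n$, (11) also holds with $\hat\sigma+\sigma_\psi$ in place of $\hat\tau$.

**Step 3: one direction.** Fix $|v|\le1$. Let $Y=\langle s,v\rangle/(C\kappa)$, with $C$ chosen so that $\mathbb Ee^{Y^2}\le2$. The event $A=\{|\xi|>\sigma\sqrt n\}$ has probability at most $1/n$. By (7) and the definition of $\tau_n$,
$$\mathbb E\xi^2Y^21_{A^c}\le3\tau_n^2,\qquad n\,\mathbb EY^21_A\le3\log(e+n),\qquad\mathbb E\xi^21_A\le\frac{\tau_n^2}{\log(e+n)}.$$
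The last two bounds give $\mathbb E|\xi Y|1_A\le\tau_n\sqrt{3/n}$. Estimating the part on $A^c$ in $L^2$ and the part on $A$ in $L^1$, we get
$$\mathbb E|\langle Z,v\rangle|\le C\kappa\tau_n\sqrt n.\tag{12}$$

**Step 4: removing the signs.** Let $Z',R'$ come from an independent sample. Define $\bar R$ like $R$, but with the empirical sums running over both samples, still divided by $n$. Then $\max(R,R')\le\bar R\le R+R'$, and $\bar R$ is invariant under swapping paired observations. Random swaps and (11) give
$$\mathbb P\big(N_T(Z-Z')>2C_1\kappa\bar R\big)\le2e^{-u^2}.$$

Put $R_0=\sqrt n(\sigma w(T)+\tau_nu)$. By (5) and (12), for each fixed $v\in T$, with probability at least $1/2$ both $R'\le CR_0$ and $\langle Z',v\rangle\le C\kappa R_0$. Condition on the first sample and choose $v$ nearly attaining $N_T(Z)$. For a large enough $C_2$, this yields
$$\mathbb P\big(N_T(Z)>2C_1\kappa R+C_2\kappa R_0\big)\le4e^{-u^2},$$
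which is the first assertion.

For the second, use the alternative $R$ from Step 2 and put $\sigma_\psi$ in place of $\tau_n$ in $R_0$. This is allowed because $\tau_n\le C\sigma_\psi$ by (4). Finally, $\hat\sigma\le C\sigma_\psi$ with probability at least $1-e^{-n}$. ∎

*Proof of Theorem 1.* By (2), $|Sv|^2\ge(1-\varepsilon)n$ on $T_t$ with probability at least $1-3e^{-u^2}$. Suppose $\hat h=\hat z-z^\natural$ has $|\hat h|>t$, so that $v=\hat h/|\hat h|\in T_t$. The function $\lambda\mapsto|\boldsymbol\xi-\lambda S\hat h|^2$ on $[0,1]$ is minimal at $1$. Therefore
$$|\hat h|\,\frac{|Sv|^2}{n}\le\frac{\langle\boldsymbol\xi,Sv\rangle}{n}\le\rho_t+\frac1n\sup_{v'\in T_t}\langle Z,v'\rangle.\tag{13}$$
Apply Proposition 6. ∎

## 5. Proof of Theorem 2

Normalize $\sigma_0=1$. We use Lindeberg's replacement method. The key point is that, by rotation invariance, replacing the $j$-th row costs only $O(1/j)$.

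Call a Borel function $\Psi:\mathbb R^j\times\mathbb R^{j\times d}\to\mathbb R$ *admissible* if:

- it is $C^1$ in its first variable, with $|\nabla\Psi|\le1$ and $\Psi(0,\cdot)=0$;
- $\Psi(Uv,UM)=\Psi(v,M)$ for all orthogonal $U$.

No regularity in $M$ is required.

**Lemma 7.** Let $j\ge2$, let $\Psi$ be admissible, and let $v_0\in\mathbb R^{j-1}$. Put $v(x)=(v_0,x)$ and $\vartheta(x)=x^2/|v(x)|^2$. For a standard Gaussian $j\times d$ matrix $G$ with rows $G_i$, let
$$F(x,s)=\mathbb E[\Psi(v(x),G)\mid G_j=s].$$
If $s'\sim N(0,I_d)$ is independent of $\zeta$, then
$$|\mathbb EF(\zeta,s)-\mathbb EF(\zeta,s')|\le18\int_0^\infty\Big(\vartheta(x)+\frac1{j-1}\Big)\sqrt{\mathbb P(|\zeta|>x)}\,dx.$$

*Proof.* For $x\ne0$, expand in Hermite polynomials in $s$:
$$\partial_xF(x,s)=c(x)+\langle a(x),s\rangle+f_x(s),$$
where $f_x$ contains the degrees $k\ge2$.

**Higher degrees.** Fix $x$, and write $v=v(x)$, $\vartheta=\vartheta(x)$ and $f_x=f=\sum_{k\ge2}f^{(k)}$. By orthogonality,
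$$\|f\|_2^2=\mathbb E\big[\langle\nabla\Psi(v,G),e_j\rangle f(G^\top e_j)\big].$$
Let $U$ be Haar distributed on the orthogonal maps fixing $v$, and put $\theta=Ue_j$. Invariance gives $\nabla\Psi(v,U^\top G)=U^\top\nabla\Psi(v,G)$. Replace $G$ by $U^\top G$ and average over $U$. By Cauchy–Schwarz,
$$\|f\|_2^2=\mathbb E\big\langle\nabla\Psi(v,G),\mathbb E_\theta[\theta f(G^\top\theta)]\big\rangle\le\Big(\sum_{k\ge2}\|f^{(k)}\|_2^2\,\mathbb E\langle\theta,\theta'\rangle^{k+1}\Big)^{1/2}.$$
Here $\theta'$ is an independent copy of $\theta$, and we used Mehler's identity
$$\mathbb E_Gf(G^\top\theta)f(G^\top\theta')=\sum_k\langle\theta,\theta'\rangle^k\|f^{(k)}\|_2^2.$$

Now $\langle\theta,\theta'\rangle=\vartheta+(1-\vartheta)W$, where $W$ is the inner product of two independent uniform unit vectors in $\mathbb R^{j-1}$. The variable $W$ is symmetric, with $\mathbb EW^2=1/(j-1)$ and $\mathbb EW^4\le3/(j-1)^2$. Hence
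$$\mathbb E\langle\theta,\theta'\rangle^3\le\vartheta^3+\frac{3\vartheta}{j-1},\qquad \mathbb E|\langle\theta,\theta'\rangle|^{k+1}\le8\vartheta^4+\frac{24}{(j-1)^2}\quad(k\ge3).$$
Both bounds are at most $25(\vartheta+\frac1{j-1})^2$. Thus
$$\|f_x\|_2\le5\Big(\vartheta(x)+\frac1{j-1}\Big).\tag{14}$$

**Degree one.** The matrix $M(v)=\mathbb E[\Psi(v,G)G]$ satisfies $M(Uv)=UM(v)$ for all orthogonal $U$. Its columns are therefore multiples of $v$, and
$$M(v)=\frac v{|v|}\beta(|v|)^\top,\qquad\beta(R)=\mathbb E[\Psi(Re_1,G)G_1].$$
We have $\beta(0)=0$, and $|\beta'|\le1$ by Bessel's inequality. With $R=|v(x)|$,
$$a(x)=\frac d{dx}\frac{x\beta(R)}R=\frac{\beta(R)}R+\vartheta(x)\Big(\beta'(R)-\frac{\beta(R)}R\Big).$$
Let $r=|v_0|$ and $a_0=\beta(r)/r$, with $a_0=0$ if $r=0$. Then $|\beta(R)/R-a_0|\le2(R-r)/R\le2\vartheta(x)$. Consequently
$$|a(x)-a_0|\le4\vartheta(x).\tag{15}$$

**Integration.** Let $\chi(x)=1_{0<x<\zeta}-1_{\zeta<x<0}$. We have $\mathbb EF(0,s)=\mathbb EF(0,s')$, and also
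$$\int\mathbb E[\chi(x)\langle a_0,s\rangle]\,dx=\langle a_0,\mathbb E\zeta s\rangle=0.$$
Therefore
$$\mathbb EF(\zeta,s)-\mathbb EF(\zeta,s')=\int_{\mathbb R}\mathbb E\big[\chi(x)\big(\langle a(x)-a_0,s\rangle+f_x(s)\big)\big]\,dx.$$
Apply Cauchy–Schwarz, (14) and (15). ∎

*Proof of Theorem 2.*

**Duality.** Let $O$ be Haar distributed and independent of the data, and let $\tilde S=OS$. Let $\nu_M$ be the conditional law of $O\boldsymbol\zeta$ given $\tilde S=M$. Couple $\nu_M$ with $\gamma_n=N(0,I_n)$ optimally for the Wasserstein distance $W_1$, measurably in $M$ (Villani, *Optimal Transport*, Corollary 5.22). This produces $\mathbf g$ independent of $\tilde S$ such that $\mathbf e=O\boldsymbol\zeta-\mathbf g$ satisfies
$$\mathbb E|\mathbf e|=\mathbb E\,W_1(\nu_{\tilde S},\gamma_n).$$

In Kantorovich–Rubinstein duality it suffices to use a countable family of $C^1$, 1-Lipschitz functions vanishing at $0$. We can therefore choose a nearly optimal test function $\varphi_M$ measurably in $M$. Its average $\Psi(v,M)=\mathbb E_O\varphi_{OM}(Ov)$ is admissible. Hence
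$$\mathbb E|\mathbf e|\le\sup_{\Psi\text{ admissible}}\big|\mathbb E\Psi(\boldsymbol\zeta,S)-\mathbb E\Psi(\mathbf g,S')\big|,\tag{16}$$
where $S'$ is a standard Gaussian matrix independent of everything else.

**Part (a).** Put $m=\|\zeta\|_8\ge1$ and $m_4=\mathbb E\zeta^4$. By interpolation, $m_4\le m^{8/3}$ and $\|\zeta\|_{8/3}\le m^{1/3}$.

Replace the rows of $S$ by those of $S'$ one at a time, keeping $\boldsymbol\zeta$ fixed. At step $j$, condition on $(\zeta_i,s_i)_{i>j}$ and on $v_0=(\zeta_i)_{i<j}$. Subtract from $\Psi$ its value with the first $j$ vector coordinates set to zero. The subtracted term has the same expectation before and after the replacement. What remains is admissible as a function of the first $j$ coordinates and rows.

Step $1$ thus costs at most $2\mathbb E|\zeta|\le2$, and Lemma 7 applies to each step $j\ge2$.

The inequality $e^{-x}\le1-x+x^2/2$ for $x\ge0$ and Chernoff's bound give $\mathbb P(\sum_{i\le k}\zeta_i^2\le k/2)\le e^{-k/(8m_4)}$. So at step $j$,
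$$\mathbb E\vartheta(x)\le\frac{2x^2}{j-1}+e^{-(j-1)/(8m_4)}.$$
Summing over $j$, we find
$$|\mathbb E\Psi(\boldsymbol\zeta,S)-\mathbb E\Psi(\boldsymbol\zeta,S')|\le2+C\int_0^\infty\big[(1+x^2)\log(en)+m_4\big]\sqrt{\mathbb P(|\zeta|>x)}\,dx.$$
By Markov's inequality,
$$\int_0^\infty x^2\sqrt{\mathbb P(|\zeta|>x)}\,dx\le Cm^3,\qquad\int_0^\infty\sqrt{\mathbb P(|\zeta|>x)}\,dx\le4\|\zeta\|_{8/3}.$$
The total cost is therefore at most $Cm^3\log(en)$.

Finally, $v\mapsto\mathbb E\Psi(v,S')$ is radial and 1-Lipschitz. Replacing $\boldsymbol\zeta$ by $\mathbf g$ then costs at most
$$\mathbb E\big||\boldsymbol\zeta|-\sqrt n\big|+\mathbb E\big||\mathbf g|-\sqrt n\big|\le\sqrt{m_4}+\sqrt2.$$
This proves (a).

**Part (b).** Put $\delta=\|\zeta1_{|\zeta|>R}\|_2$. If $\delta>1/2$, use the trivial bound $2\sqrt n$ in (16).

Otherwise, project $\zeta1_{|\zeta|\le R}$ in $L^2$ onto the orthogonal complement of the linear functions of $s$, and normalize. The resulting variable $\zeta^*$ satisfies
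$$\mathbb E\zeta^*s=0,\qquad\|\zeta^*\|_2=1,\qquad\|\zeta^*\|_8\le CR,\qquad\|\zeta-\zeta^*\|_2\le2\delta.$$
Replacing $\boldsymbol\zeta$ by $\boldsymbol\zeta^*$ in (16) costs at most $2\delta\sqrt n$. Now apply the estimate from (a) to $\zeta^*$. ∎

## 6. Proof of Theorem 3

Put $\alpha=w/\sqrt n$, $T=T_t$ and $\hat h=\hat z-z^\natural$. By passing to subsequences, we may assume $\alpha\to\alpha_0\in[0,1)$.

### Case $\alpha_0=0$

Rescale so that $\sigma=1$. Then $\xi=\zeta+\langle s,b\rangle$ is bounded in $L^p$. We first show that
$$\sup_{v\in T}\langle Z,v\rangle=(1+o_P(1))\sqrt n\,w.\tag{17}$$

Fix $p'\in(2,p)$ and $\delta>0$. By truncating and rounding $\xi$, choose $\eta$ with $\|\xi-\eta\|_{p'}\le\delta$ that takes at most $k$ values, all in $[-k,k]$. Here $k$ does not depend on $n$.

Apply Proposition 6 and (4) to the multiplier $\xi-\eta$ and the sets $\pm T$. This multiplier changes the left side of (17) by at most $\delta\sqrt n\,w\,O_P(1)$, where the $O_P(1)$ is uniform in $\delta$.

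For the multiplier $\eta$, Lemma 5 gives $s=G+\Delta$, with $G$ independent of $\eta$ and $\mathbb Ee^{|\Delta|^2/8}\le k$. Thus
$$\sum_i(\eta_is_i-\mathbb E\eta s)=\sum_i\eta_iG_i+\sum_i(\eta_i\Delta_i-\mathbb E\eta\Delta).$$
The last sum has $L^2$ norm at most $k\sqrt{8n\log k}=o(\sqrt n\,w)$. The supremum over $T$ of the first sum is $|\boldsymbol\eta|(w+O_P(1))$, and $\big||\boldsymbol\eta|/\sqrt n-1\big|\le\delta+o_P(1)$. Letting $\delta\to0$ proves (17).

By (2), $|Sv|^2=(1+o_P(1))n$ uniformly on $T$. Since $\rho+\sigma\alpha\le(1+\alpha)\rho+\sigma_0\alpha\le r_\star$, the upper bound follows from (13) and (17).

In the cone case, $\hat h+\lambda v\in H$ for all $v\in T$ and $\lambda\ge0$. Optimality gives
$$\langle\boldsymbol\xi,Sv\rangle\le\langle S\hat h,Sv\rangle\le(1+o_P(1))\,n|\hat h|.$$
As $b=0$, taking the supremum over $v$ and using (17) gives the lower bound.

### Case $\alpha_0>0$

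We use the convex Gaussian min-max theorem (Gordon 1988; Thrampoulidis–Oymak–Hassibi 2015) in the following form. Let $X\subset\mathbb R^D$ be compact. Let $\mathsf G\in\mathbb R^{n\times D}$, $g'\in\mathbb R^n$ and $g''\in\mathbb R^D$ be independent and standard Gaussian. Put
$$P(X)=\min_{x\in X}|\mathsf Gx|,\qquad A(X)=\min_{x\in X}\big(|g'||x|+\langle g'',x\rangle\big)_+ .$$
Then $\mathbb P(P(X)<a)\le2\mathbb P(A(X)\le a)$ for all $a$. If $X$ is convex, also $\mathbb P(P(X)>a)\le2\mathbb P(A(X)\ge a)$.

For uniformly bounded sets $X$, Gaussian concentration therefore gives
$$A(X)=\mathbb EA(X)+O_P(1),\qquad P(X)\ge\mathbb EA(X)-O_P(1),\tag{18}$$
with equality up to $O_P(1)$ in the second relation when $X$ is convex.

Rescale so that $\max\{t,r_\star\}=1$, and put $\lambda=\alpha/\sqrt{1-\alpha^2}$. Then
$$\lambda\sigma_0+\frac\rho{1-\alpha}\le1,\tag{19}$$
so $\sigma_0+\rho\le Q$ for some fixed $Q$.

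Let $x(h)=(\sigma_0,b-h)$ and $\mathsf G=[\mathbf g,\tilde S]$. Theorem 2(b) with $R=n^{1/12}$ gives
$$|\mathbf y-S(z^\natural+h)|=|\mathsf Gx(h)|+o_P(\sqrt n)\quad\text{uniformly in }h.\tag{20}$$
If $\sigma_0=0$, this holds exactly with $\tilde S=S$.

Uniformly for $|h|\le2$, the objective defining $A$, divided by $\sqrt n$, equals $a(h)_++o_P(1)$. Here
$$a(h)=|x(h)|-\langle\gamma,h\rangle/\sqrt n,$$
and $\gamma$ consists of the last $d$ coordinates of $g''$. Also, $\sup_{v\in T}\langle\gamma,v\rangle/\sqrt n=\alpha+o_P(1)$.

Let $H_1=\{h\in H:|h|\le1\}$ and $H_2=\{h\in H:|h|=1+\varepsilon\}$. If $H_2$ is empty, the upper bound is trivial. Otherwise take $(1+\varepsilon)v\in H_2$, so that $v\in T\cap H_1$. By (19),
$$a((1+\varepsilon)v)\ge(1-\alpha)(1+\varepsilon)-\rho-o_P(1)\ge(1-\alpha)\varepsilon-o_P(1).\tag{21}$$

Put $\beta=\langle b,v\rangle$ and $q=(\sigma_0^2+\rho^2-\beta^2)^{1/2}\le\sigma_0+\rho$. Then $|x(rv)|=\sqrt{q^2+(r-\beta)^2}$. Since $1+\lambda\le1/(1-\alpha)$, (19) gives $\beta+\lambda q\le1$. Hence, for $r>1$,
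$$\frac d{dr}|x(rv)|\ge\omega\Big(\lambda+\frac{r-1}Q\Big),\qquad\omega(z)=\frac z{\sqrt{1+z^2}}.$$
The function $\omega$ is strictly increasing and $\omega(\lambda)=\alpha$. Integrate over $[1,1+\varepsilon]$ and combine with (21). For some fixed $c_1>0$, uniformly in $v$,
$$a((1+\varepsilon)v)\ge a(v)_++c_1-o_P(1).$$
Thus $A(x(H_2))\ge A(x(H_1))+(c_1-o_P(1))\sqrt n$.

The set $x(H_1)$ is convex. By (18) and (20), with probability tending to one, the minimum of the true objective over $H_2$ exceeds its minimum over $H_1$.

On this event, suppose a minimizer had $|\hat h|\ge1+\varepsilon$. The segment from $\hat h$ to a minimizer over $H_1$ meets $H_2$. By convexity, the objective there is at most its minimum over $H_1$, a contradiction. This proves the upper bound.

In the cone case, let $X_r=x(\{h\in H:|h|\le r\})$ for $r\le1$. Then
$$A(X_r)/\sqrt n=\min_{0\le r'\le r}\Big(\sqrt{\sigma_0^2+r'^2}-\alpha r'\Big)+o_P(1).$$
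The function being minimized is positive and strictly convex, with its minimum at $r'=\lambda\sigma_0=1$. So the value for $r=1-\varepsilon$ exceeds the value for $r=1$ by a fixed positive amount. By (18) and (20), with probability tending to one, no minimizer has $|\hat h|\le1-\varepsilon$. ∎

## 7. Sharpness

In each example $z^\natural=0$.

**The term $\sqrt{\log n}$ is necessary.** Take $d=1$, $L=\mathbb R$ and $s\sim N(0,1)$. Let $y=\epsilon\sqrt n\,1_{|s|>a_n}$, where $\epsilon$ is an independent sign and $\mathbb P(|s|>a_n)=1/n$. Then $\sigma=1$, $\rho=0$ and $w_0\le1$. With probability at least $1/e-o(1)$, exactly one response is nonzero and $\sum s_i^2\le2n$. On this event,
$$|\hat z|\ge a_n/(2\sqrt n)\ge c\sqrt{\log n/n}.$$
In particular, (3) is false at $p=2$ without a correction.

**The factor $\kappa$ is necessary.** Let $s=\kappa Bg$ and $y=\kappa BN$, where $B\sim\mathrm{Bernoulli}(\kappa^{-2})$, $g\sim N(0,I_d)$ and $N\sim N(0,1)$ are independent. Then $s$ is isotropic, $\|s\|_{\psi_2}\le C\kappa$, $\sigma=1$ and $\rho=0$. For $L=\mathbb R^d$, the estimator is ordinary least squares on about $n/\kappa^2$ standard Gaussian observations. When $1\ll d\ll n/\kappa^2$, its error is $(1+o_P(1))\kappa\sqrt{d/n}$. This also shows that Theorems 2 and 3 cannot extend to all sub-Gaussian designs.

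**Theorem 2(a) is optimal in $n$ up to the logarithm.** If $\zeta$ is a random sign, every coupling has $|\mathbf e|\ge\big|\sqrt n-|\mathbf g|\big|$. Hence $\mathbb E|\mathbf e|\ge c$.

**The coefficient of $\rho$ in Theorem 3 is optimal.** Fix $\alpha_0\in(0,1)$, and let $s$ be standard Gaussian in $\mathbb R^{1+n^2}$. Let $y$ be its first coordinate, and let
$$L=\{(r,h'):|h'|\le\alpha_0r/\sqrt n\}.$$
Then $\rho=1$, $\sigma_0=0$ and $w_0/\sqrt n\to\alpha_0$. All singular values of the block formed by the last $n^2$ columns of $S$ are $(1+o_P(1))n$. So for fixed $r>1$, the shortest $h'$ with $S(r,h')=\mathbf y$ has norm $(1+o_P(1))(r-1)/\sqrt n$.

If $r<1/(1-\alpha_0)$, this point lies in $L$ with probability tending to one. It has zero residual, so it is a minimizer, and its error is at least $r$.
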